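\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}

\title{Haiman's Question and Two-Sided Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1993, Haiman conjectured that the monomial characters of a symmetric group are nonnegative on its Kazhdan--Lusztig basis, and asked for an analogue in other Coxeter groups. We determine which finite and affine Coxeter groups have one at $\vv=1$. We consider two formulations: the existence of class functions with three defining properties of monomial characters, and simpliciality of the cone spanned by the Kazhdan--Lusztig basis in the cocenter. In type $A$, each is equivalent to Haiman's conjecture at $\vv=1$. For every other irreducible group, each holds exactly when the group is of type $H_3$ or $I_2(m)$ with $m$ odd. In particular, neither holds for any other irreducible Weyl group. The obstruction is uniform and comes from two-sided cells. It shows that the negative coefficients which Trinh found in the Springer expansions of Lusztig varieties persist in every basis of characters that separates parabolic subgroups.
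\end{abstract}

\maketitle

\section{Questions and Results}\label{sec:intro}

\subsection{Motivation}

Let $(W,S)$ be a finite or affine Coxeter system. Let $H_W$ be its Hecke algebra over $\Z[\vv^{\pm1}]$, with standard basis $\{\delta_z\}$ and Kazhdan--Lusztig basis $\{c_z\}$, normalized so that $c_s=\vv^{-1}(1+\delta_s)$ for $s\in S$. When $W$ is finite, a class function $\phi$ deforms to a trace $\phi_\vv$ on $H_W$. For $W=S_n$ and $\mu\vdash n$, let $\phi^\mu$ be the class function that corresponds to the monomial symmetric function $m_\mu$.

\begin{conj}[Haiman \cite{haiman}]\label{conj:haiman}
For all $z\in S_n$ and $\mu\vdash n$, the Laurent polynomial $\phi^\mu_\vv(c_z)$ is nonnegative and unimodal.
\end{conj}

This contains the Stanley--Stembridge conjecture, proved by Hikita \cite{hikita}, and its graded refinement, proved in \cite{openai}. McNulty has proved Conjecture~\ref{conj:haiman} for hooks and checked it for $n\leq10$ \cite{mcn1,mcn2}.

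Haiman expected an analogue for other Coxeter groups, or at least for Weyl groups, and asked what their monomial characters should be \cite[\S2]{haiman}. Trinh \cite{trinh} proposed a candidate built from Springer representations. He found that it takes negative values, conjectured that part of it stays positive, and asked about noncrystallographic and affine groups. This leaves open whether a better candidate exists. We settle that question, in the sense made precise below, for all finite and affine groups outside type $A$. We do not prove Conjecture~\ref{conj:haiman} itself.

\subsection{Monomial Systems}

From now on we set $\vv=1$, except in formulas where $\vv$ is displayed. Thus $c_z=\sum_x P_{x,z}(1)\,x\in\R W$. This convention makes the negative results below stronger. A real class function $\phi$ is \emph{positive} if $\phi(c_z)\geq0$ for all $z$. For $J\subseteq S$ with $W_J$ finite, let $w_J$ be the longest element of $W_J$.

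The irreducible characters of $S_n$ are positive, but those of other groups need not be. There is a substitute. Write $c_xc_y=\sum_z h_{x,y,z}c_z$, and let $\D$ be the set of distinguished involutions. For a two-sided cell $\F$, the formula
\begin{equation}\label{eq:sigma}
\sigma_\F(c_z)=\sum_{d\in\D\cap\F}h_{z,d,d}
\end{equation}
defines a positive class function (Lemma~\ref{lem:trace}), which we call the \emph{special trace} of $\F$. For $S_n$, the special traces are the irreducible characters. For any Weyl group, $\sigma_\F(c_z)$ is the multiplicity of a special representation in the intersection cohomology of the Lusztig variety of $z$.

\begin{df}
A \emph{monomial system} for $W$ is a family $(\phi_i)$ of class functions such that:
\begin{enumerate}
\item[(M1)] Each $\phi_i$ is positive.
\item[(M2)] Each special trace is a sum $\sum_i k_i\phi_i$ with $k_i\geq0$.
\item[(M3)] If $\phi_i(c_{w_J})$ and $\phi_i(c_{w_K})$ are both nonzero, then $W_J$ and $W_K$ are conjugate.
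\end{enumerate}
\end{df}

The family need not be finite or linearly independent; the sum in (M2) is evaluated at each $c_z$. For the $\phi^\mu$, property (M2) is the nonnegativity of Kostka numbers, and (M3) is their duality with the Young permutation characters.

There is also a formulation with no axioms. Let $\bar h$ be the image of $h\in\R W$ in the cocenter $\R W/[\R W,\R W]$, and set
\[
\C_W=\sum_{z\in W}\R_{\geq0}\,\bar c_z.
\]
We call $\C_W$ \emph{simplicial} if it is generated by a linearly independent set. For finite $W$, this means that the positive class functions are exactly the nonnegative combinations of a single basis. Monomial positivity is sharp in this sense, as in Stembridge's conjectures on immanants \cite{stembridge}.

\subsection{The Classification}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $W$ be an irreducible finite or affine Coxeter group that is not of type $A_n$. The following are equivalent:
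\begin{enumerate}
\item $\C_W$ is simplicial.
\item $W$ has a monomial system.
\item If $w_J$ and $w_K$ lie in the same two-sided cell, then $W_J$ and $W_K$ are conjugate.
\item $W$ is of type $H_3$, or of type $I_2(m)$ with $m$ odd.
\end{enumerate}
For $W=S_n$, statement \textup{(3)} is true, and each of \textup{(1)} and \textup{(2)} is equivalent to the nonnegativity in Conjecture~\ref{conj:haiman} at $\vv=1$.
\end{thm}

So the analogue that Haiman asked for exists in some noncrystallographic groups, and in no irreducible Weyl group outside type $A$. The obstruction is that a positive piece of a special trace cannot distinguish two parabolic subgroups attached to its cell.

\begin{thm}\label{thm:rigid}
Let $\F$ be a two-sided cell that contains $w_J$ and $w_K$. If $\phi$ and $\sigma_\F-\phi$ are both positive class functions, then
\[
\frac{\phi(c_{w_J})}{|W_J|}=\frac{\phi(c_{w_K})}{|W_K|}.
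\]
\end{thm}

We prove this in Section~\ref{sec:special}, using Lusztig's asymptotic ring. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cone}, apart from type $H_3$, which is treated by hand in Section~\ref{sec:h3}.

\subsection{Lusztig Varieties}

Suppose that $W$ is the Weyl group of a connected complex reductive group $G$. Let $\tau_z$ be the character of $W$ on the total intersection cohomology of the closed Lusztig variety attached to $z$ and a regular semisimple element of $G$. By \cite[\S1.2]{trinh}, or independently \cite{bhl}, both building on \cite{an},
\begin{equation}\label{eq:tau}
\tau_z=\sum_{\chi,\psi\in\Irr(W)}\{\chi,\psi\}\,\psi(c_z)\,\chi,
\end{equation}
where $\{-,-\}$ is Lusztig's exotic Fourier transform. Moreover, $\tau_{w_J}=|W_J|\Ind_{W_J}^W1$ by \cite[\S\S5--6]{trinh}.

\begin{cor}\label{cor:lusztig}
Let $\mathcal B$ be a linearly independent set of characters of $W$ such that every $\tau_z$ is a nonnegative combination of $\mathcal B$. If $w_J$ and $w_K$ lie in the same two-sided cell, then some element of $\mathcal B$ occurs in the expansions of both $\Ind_{W_J}^W1$ and $\Ind_{W_K}^W1$. Unless all components of $W$ are of type $A$, this happens for some nonconjugate $W_J$ and $W_K$.
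\end{cor}

Trinh's basis consists of the characters of the multiplicity spaces $\mathrm H^*(\mathcal B_u)_\kappa$ of Springer fibers. By the Alvis--Lusztig induction theorem (see \cite[\S5]{trinh}), the expansion of $\Ind_{W_J}^W1$ involves only the class of a regular unipotent element of the Levi subgroup for $J$. By the Bala--Carter theorem, that class determines $W_J$ up to conjugacy. So Corollary~\ref{cor:lusztig} forces negative coefficients for every simple $G$ outside type $A$, and does the same for any other basis of characters with this separation property.

\begin{ex}
In type $B_2$ we have $c_sc_tc_s=c_{sts}+c_s$ and $c_tc_sc_t=c_{tst}+c_t$. Both sides of
\[
\bar c_{sts}+\bar c_s=\bar c_{tst}+\bar c_t
\]
therefore equal $2\,\ov{c_sc_t}$. The special trace of the middle cell vanishes at $c_{sts}$ and $c_{tst}$, so each of its positive pieces agrees at $c_s$ and $c_t$. This accounts for the negative entry in Trinh's table for $B_2$ \cite[\S7]{trinh}.
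\end{ex}

\subsection{Further Directions}

Theorem~\ref{thm:main} does not exclude positivity in bases that violate (M3). One such basis is the double-$h$ basis in types $B$ and $C$, which appears in conjectures of Brosnan--Hong--Lee \cite{bhl} and in the theorem of Jeong--Lee on Hessenberg varieties \cite{jl}. In rank $2$, the two permutation characters in question are $h_2[X+Y]$ and $h_1[X]h_1[X+Y]$. They share the term $h_1[X]h_1[Y]$, and Corollary~\ref{cor:lusztig} shows that some such overlap is necessary.

Two cases lie outside our results. For $H_3$, we prove positivity only at $\vv=1$. In type $\tilde A_n$, the parabolic subgroups that we use become conjugate in the extended affine symmetric group, so that group may still have a monomial system.

\section{Setup}\label{sec:setup}

Write $L(z)$ and $R(z)$ for the left and right descent sets of $z$. Let $h\mapsto h^*$ be the anti-automorphism with $c_z^*=c_{z^{-1}}$. We order cells so that $e$ is at the top. We use the following known facts, together with their left-right mirrors.

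\begin{enumerate}
\item[(C1)] The $P_{x,z}$ and $h_{x,y,z}$ have nonnegative coefficients \cite{ew}. We have $P_{x,z}\neq0$ exactly when $x\leq z$, and $P_{x,z}(1)\leq P_{e,z}(1)$ \cite{bm,plaza}.

\item[(C2)] If $r\in S\setminus R(z)$, then $c_zc_r=c_{zr}+\sum\mu(x,z)c_x$, summed over $x<z$ with $r\in R(x)$. Here $\mu(x,z)=0$ unless $\ell(z)-\ell(x)$ is odd, and $\mu(x,z)=1$ if $z$ covers $x$. If $\mu(x,z)\neq0$ and $r'\in R(z)\setminus R(x)$, then $x=zr'$ \cite[\S2.3]{kl}.

\item[(C3)] If $h_{x,y,z}\neq0$, then $L(z)\supseteq L(x)$ and $R(z)\supseteq R(y)$. If $K\subseteq R(z)$, then $c_zc_{w_K}=|W_K|c_z$. Elements of a left cell have the same right descent set \cite{kl}.
\end{enumerate}

The next facts are due to Lusztig \cite{cells2}. See \cite[Chapters 13--15, 18--20]{unequal}, whose arguments apply to all finite and affine groups by (C1).

\begin{enumerate}
\item[(C4)] The function $\mathbf a$ is constant on two-sided cells, and $\mathbf a(w_J)=\ell(w_J)$. If $x\leq_Ly$ and $\mathbf a(x)=\mathbf a(y)$, then $x\sim_Ly$.

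\item[(C5)] The set $\D$ is finite and contains each $w_J$. Every left cell contains exactly one $d\in\D$, and $h_{x^{-1},x,d}\neq0$ for all $x$ in that left cell.

\item[(C6)] A left cell and a right cell in the same two-sided cell intersect.

\item[(C7)] The asymptotic ring $\mathbf J$, with basis $\{t_x\}$, receives a homomorphism
\[
\Phi(c_z)=\sum_{d\in\D}\ \sum_{\mathbf a(x)=\mathbf a(d)}h_{z,d,x}\,t_x.
\]
For each two-sided cell $\F$, the linear form $\theta_\F$ that sends $t_x$ to $1$ for $x\in\D\cap\F$, and to $0$ otherwise, is a trace on $\mathbf J$.
\end{enumerate}

\section{Special Traces}\label{sec:special}

In this section we prove Theorem~\ref{thm:rigid} and Corollary~\ref{cor:lusztig}. The first lemma is a direct consequence of Lusztig's work.

\begin{lem}\label{lem:trace}
Formula \eqref{eq:sigma} defines a positive class function. If $W$ is a Weyl group and $\chi_\F$ is the special character in the cell module of $\F$, then $\sigma_\F(c_z)=(\chi_\F,\tau_z)_W$.
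\end{lem}

\begin{proof}
Suppose that $d,d'\in\D$ satisfy $h_{z,d,d'}\neq0$ and $\mathbf a(d)=\mathbf a(d')$. Then $d'\sim_Ld$ by (C4), so $d'=d$ by (C5). Hence $\sigma_\F=\theta_\F\circ\Phi$, which is a trace by (C7). It is positive by (C1).

For finite $W$, the map $\Phi$ is an isomorphism over $\R$, and $\theta_\F\circ\Phi=\sum_\psi f_\psi^{-1}\psi$. The sum runs over the family of $\F$, and $f_\psi^{-1}$ is the leading coefficient of the generic degree of $\psi$ \cite[Chapters 19--20]{unequal}. For a Weyl group, $\{\chi_\F,\psi\}$ equals $f_\psi^{-1}$ on this family and vanishes off it \cite[4.14, 4.26]{orange}. Now apply \eqref{eq:tau}.
\end{proof}

\begin{lem}\label{lem:vanish}
Suppose that $w_K\in\F$ and $K\subseteq L(z)\cap R(z)$. Then $\sigma_\F(c_z)$ equals $|W_K|$ if $z=w_K$, and vanishes otherwise.
\end{lem}

\begin{proof}
Let $d\in\D\cap\F$ satisfy $h_{z,d,d}\neq0$. Then $K\subseteq L(d)$ by (C3), so $d\leq_Rw_K$. By (C4) we get $d\sim_Rw_K$, and by (C5) we get $d=w_K$. Thus $\sigma_\F(c_z)$ is the coefficient of $c_{w_K}$ in $c_zc_{w_K}=|W_K|c_z$.
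\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By (C6), there is some $x$ with $x\sim_Rw_J$ and $x\sim_Lw_K$. Then $L(x)=J$ and $R(x)=K$. By (C3), every $c_z$ in the product $c_xc_{x^{-1}}$ satisfies $J\subseteq L(z)\cap R(z)$. For such $z\neq w_J$, Lemma~\ref{lem:vanish} gives $0\leq\phi(c_z)\leq\sigma_\F(c_z)=0$. With $A=h_{x,x^{-1},w_J}$, we deduce that
\[
\phi(c_xc_{x^{-1}})=A\,\phi(c_{w_J}),\qquad\sigma_\F(c_xc_{x^{-1}})=A\,|W_J|.
\]
Since $A>0$ by (C1) and (C5),
\[
\frac{\phi(c_{w_J})}{|W_J|}=\frac{\phi(c_xc_{x^{-1}})}{\sigma_\F(c_xc_{x^{-1}})}.
\]
The same argument expresses $\phi(c_{w_K})/|W_K|$ as the corresponding ratio at $c_{x^{-1}}c_x$. The two ratios agree because $\phi$ and $\sigma_\F$ are traces.
\end{proof}

\begin{prop}\label{prop:pairs}
Suppose that $W$ is irreducible and not of type $A_n$, $H_3$, or $I_2(m)$ with $m$ odd. Then some two-sided cell contains elements $w_J$ and $w_K$ with $W_J$ and $W_K$ not conjugate.
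\end{prop}

\begin{proof}
By the classification, one of four cases occurs.

\emph{The diagram has a bond $\{s,t\}$ with label even and at least $4$, or infinite.} The diagram is then a tree, so $s$ and $t$ are not conjugate. They lie in one cell, since $s\sim_Rst\sim_Lt$.

\emph{The diagram contains $D_4$.} In $W(D_4)$, take $J$ of type $A_2$ and $K$ of type $A_1^3$. Then $\mathbf a(w_J)=\mathbf a(w_K)=3$, and $W(D_4)$ has a single two-sided cell with this value \cite[Chapters 4--5]{orange}. A cell of a parabolic subgroup lies in a cell of $W$.

\emph{$W$ is of type $H_4$.} Take $J$ of type $A_3$ and $K$ of type $I_2(5)\times A_1$. Both longest elements have length $6$, and there is a single two-sided cell with $\mathbf a=6$ \cite{alvis}.

\emph{$W$ is of type $\tilde A_n$ with $n\geq2$.} Take two distinct maximal proper subsets $J$ and $K$. The groups $W_J$ and $W_K$ fix different vertices of the fundamental alcove, so they are not conjugate. Both longest elements lie in the lowest two-sided cell \cite{shi}.
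\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lusztig}]
Write $\tau_z=\sum_{\eta\in\mathcal B}\beta_\eta(c_z)\eta$. By \eqref{eq:tau} and linear independence, each $\beta_\eta$ is a class function. It is positive by hypothesis. Let $\F$ be the cell of $w_J$. Lemma~\ref{lem:trace} gives $\sigma_\F=\sum_\eta(\chi_\F,\eta)_W\beta_\eta$, with nonnegative coefficients. Some term of this sum is nonzero at $c_{w_J}$, and by Theorem~\ref{thm:rigid} it is nonzero at $c_{w_K}$. The last assertion follows from Proposition~\ref{prop:pairs}, applied to a component of $W$.
\end{proof}

\section{The Kazhdan--Lusztig Cone}\label{sec:cone}

In this section we prove Theorem~\ref{thm:main}, granting the result of Section~\ref{sec:h3}. We first show that each $\bar c_{w_J}$ spans an extreme ray of $\C_W$.

\begin{prop}\label{prop:extreme}
Suppose that $\bar c_{w_J}=\sum_zn_z\bar c_z$, a finite sum with $n_z\geq0$. If $n_z>0$, then $z=w_K$ for some $K$ with $W_K$ conjugate to $W_J$. In particular, $\bar c_z=\bar c_{w_J}$.
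\end{prop}

\begin{proof}
Fix $z$ with $n_z>0$, and let $K$ be the set of letters in a reduced word for $z$. Let $g$ be their product in order of first appearance. Then $g\leq z$. By (C1) there is no cancellation in the sum, so $g$ has a conjugate in $W_J$.

Affine Coxeter elements have infinite order \cite{howlett}, so $W_K$ is finite. In the Euclidean reflection action of $W$, the fixed points of $g$ are then exactly those of $W_K$. Since $W_J$ is the stabilizer of a point, $W_K$ is conjugate to a subgroup of $W_J$. By (C1),
\begin{equation}\label{eq:ineq}
\sum_xP_{x,z}(1)\leq|W_K|\,P_{e,z}(1)\leq|W_J|\,P_{e,z}(1).
\end{equation}
The two outer terms are values at $c_z$ of class functions that agree at $c_{w_J}$. So equality holds throughout \eqref{eq:ineq} whenever $n_z>0$. This forces $|W_K|=|W_J|$ and $w_K\leq z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first two implications below hold for every $W$.

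(1) \emph{implies} (2). Let $(\eta_i)$ be linearly independent generators of $\C_W$. They form a basis of the cocenter. Let $(\phi_i)$ be the coordinate functions. Then (M1) is clear, and (M2) holds with $k_i=\sigma_\F(\eta_i)$. By Proposition~\ref{prop:extreme}, each $\bar c_{w_J}$ is a multiple of one $\eta_i$, and nonconjugate parabolic subgroups give different indices. This is (M3).

(2) \emph{implies} (3). Let $w_J,w_K\in\F$, and write $\sigma_\F=\sum_ik_i\phi_i$. By Lemma~\ref{lem:vanish}, some term $k_i\phi_i$ is nonzero at $c_{w_J}$. By Theorem~\ref{thm:rigid}, it is nonzero at $c_{w_K}$. Now apply (M3).

(3) \emph{implies} (4). This is Proposition~\ref{prop:pairs}.

(4) \emph{implies} (1). Since $\C_W$ spans the cocenter, it is enough to generate $\C_W$ by as many elements as $W$ has conjugacy classes. For $H_3$, we do so in Theorem~\ref{thm:h3}. For $I_2(2k+1)$, conjugation by the longest element exchanges the two generators, so $b_j=\bar c_z$ depends only on $j=\ell(z)$. If $z$ has length $2j$, begins with $t$ and ends with $s$, then $\ov{c_sc_z}=\ov{c_zc_s}$ reads
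\[
b_{2j+1}+b_{2j-1}=2b_{2j}\qquad(1\leq j\leq k).
\]
So $b_0,b_1,b_3,\ldots,b_{2k+1}$ generate $\C_W$, and there are $k+2$ conjugacy classes.

Finally, let $W=S_n$. Statement (3) holds because the Robinson--Schensted shape of $w_J$ determines the block sizes of $W_J$. Up to positive scalars, the distinct $\bar c_{w_J}$ form the basis dual to $(\phi^\mu)$. If all $\phi^\mu$ are positive, then this basis generates $\C_W$, which gives (1) and hence (2). Conversely, in a monomial system, each nonzero $\phi_i$ is a positive multiple of some $\phi^\mu$ by (M1) and (M3). Every $\mu$ occurs, by (M2) applied to the trivial character $\sum_\mu\phi^\mu$. So all $\phi^\mu$ are positive.
\end{proof}

\section{Type $H_3$}\label{sec:h3}

Let $S=\{s,t,u\}$ with $(st)^5=(tu)^3=(su)^2=e$. Set $I=\{s,t\}$, and let
\[
w=ststs,\qquad y=utstut,\qquad\varphi=\tfrac12(1+\sqrt5).
\]
The longest element $w_\circ$ is central, and there are ten conjugacy classes. Each element is conjugate to its inverse, so $\bar c_z=\bar c_{z^{-1}}$.

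\begin{thm}\label{thm:h3}
The cone $\C_W$ is generated by the ten classes $\bar c_z$ with
\[
z\in\{e,\ s,\ sts,\ su,\ tut,\ y,\ w,\ ststuw,\ uw_\circ,\ w_\circ\}.
\]
\end{thm}

Let $\C'$ be the cone generated by these classes. If $K=R(z)$, then $|W_K|\bar c_z=\ov{c_{w_K}c_z}$ is a nonnegative combination of classes $\bar c_x$ with $K\subseteq L(x)\cap R(x)$. The same holds for $K=L(z)$. By descending induction on $\max(|L(z)|,|R(z)|)$, it suffices to prove that $\bar c_z\in\C'$ when $L(z)=R(z)$.

The two-sided cells have $\mathbf a$-values $0,1,2,3,5,6,15$ and sizes $1,18,25,32,25,18,1$ (see \cite{gp}). The last three carry the characters $\chi_5$, $\chi_3$, $\bar\chi_3$, $1$. Here $\chi_3$ is the reflection character, $\bar\chi_3$ is its Galois conjugate, and the sum of all four is $\Ind_{W_I}^W1$.

\subsection{The Lower Cells}

The twelve elements $x$ with $I\subseteq R(x)$ are $w_\circ$ and those below. We list each with its left descent set.
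\[
\begin{array}{llllll}
l_0=w&l_1=ul_0&l_2=tl_1&l_3=sl_2&l_4=tl_3&l_5=sl_4\\
\{s,t\}&\{s,u\}&\{t,u\}&\{s,u\}&\{t\}&\{s,t\}\\[4pt]
l_5'=ul_4&l_6=ul_5=sl_5'&l_7=tl_6&l_8=sl_7&l_9=tl_8=uw_\circ\\
\{t,u\}&\{s,u\}&\{t,u\}&\{s,u\}&\{s,t\}
\end{array}
\]
Write $\lambda_j=c_{l_j}$ and $\lambda_5'=c_{l_5'}$. With $c_{w_\circ}$, these span a left ideal $\Lambda$. Rule (C2) gives
\begin{equation}\label{eq:graph}
\begin{gathered}
c_u\lambda_0=\lambda_1,\quad c_t\lambda_1=\lambda_0+\lambda_2,\quad c_s\lambda_2=\lambda_1+\lambda_3,\quad c_t\lambda_3=\lambda_2+\lambda_4,\\
c_s\lambda_4=\lambda_3+\lambda_5,\quad c_u\lambda_4=\lambda_3+\lambda_5',\quad c_u\lambda_5=c_s\lambda_5'=\lambda_6,\\
c_t\lambda_6=\lambda_5+\lambda_5'+\lambda_7,\quad c_s\lambda_7=\lambda_6+\lambda_8,\\
c_t\lambda_8=\lambda_7+\lambda_9,\quad c_u\lambda_9=\lambda_8+c_{w_\circ}.
\end{gathered}
\end{equation}
Solving these in $\R W$, we find that $\lambda_5$ is the sum of the elements of $W_I\cup W_IuW_I$, and that $\lambda_9=c_{w_\circ}+(1-w_\circ)c_w$. Set
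\[
E=\tfrac1{10}\bar\lambda_0,\qquad Q=\tfrac1{20}\bar\lambda_5,\qquad P=\tfrac1{20}\bar\lambda_9.
\]
For $\lambda\in\Lambda$ and $r\in I$, we have $\ov{c_r\lambda}=\ov{\lambda c_r}=2\bar\lambda$. So \eqref{eq:graph} yields
\begin{equation}\label{eq:lambda}
\bar\lambda_j=(10-2j)E+4jQ\quad(0\leq j\leq5),\qquad\bar\lambda_5'=4P+12Q.
\end{equation}

\begin{lem}\label{lem:low}
If $\mathbf a(z)\geq5$, then $\bar c_z\in\C'$.
\end{lem}

\begin{proof}
Assume that $z\neq w_\circ$. Only $1,\chi_3,\bar\chi_3,\chi_5$ can be nonzero at $c_z$. So $\bar c_z$ is determined by the integers $(n,p,q,k)$, where
\[
1(c_z)=n,\qquad\chi_3(c_z)=p+q\varphi,\qquad\chi_5(c_z)=k.
\]
The cosets of $W_I$ are the vertices of an icosahedron, whose adjacency eigenvalues on these four constituents are $5,\sqrt5,-\sqrt5,-1$. The formulas for $\lambda_5$ and $\lambda_9$ therefore give
\[
E=(1,1,0,1),\qquad P=(6,1,0,0),\qquad Q=(3,0,1,0).
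\]
By character orthogonality, the coefficient of $w_\circ$ in $c_z$ is $(n-6p-3q+5k)/120$. It vanishes, so
\[
\bar c_z=kE+(p-k)P+qQ.
\]
Similarly, the coefficient in $\bar c_z$ of the twelve-element class of $w_\circ st$ is $(n-p-3q)/10=(p-k)/2$. Hence $p-k\geq0$. Next, $k\geq0$ by (C1), since $\chi_5$ is afforded by the left cell $\{l_0,\ldots,l_4\}$.

Finally, let $\omega_s,\omega_t,\omega_u$ be the fundamental weights. By \eqref{eq:graph}, the assignment
\[
(\lambda_5',\lambda_8,\lambda_9,\lambda_7,\lambda_6,\lambda_5,c_{w_\circ})\longmapsto(\omega_s,\omega_t,\omega_u,\varphi\omega_s,\varphi\omega_t,\varphi\omega_u,0)
\]
is a map of $W$-modules. So by (C1), $c_z$ acts on the fundamental weights by a matrix with entries in $\Z_{\geq0}+\Z_{\geq0}\varphi$. Hence $q\geq0$.
\end{proof}

\subsection{The Upper Cells}

Rule (C2) gives
\begin{equation}\label{eq:y}
c_y=(c_uc_tc_s-c_u-c_s)\,c_{tut}=(1+s+ts+uts)\,c_{tut}.
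\end{equation}
On vectors fixed by $t$ and $u$, this acts as $6(1+A)$, where $A$ is the adjacency operator of the dodecahedron. Since $-1$ is not an eigenvalue of $A$, the element $c_y$ acts nontrivially in the four-dimensional irreducible representations. As $y\leq_Ltut$, we get $\mathbf a(y)=3$.

Let $g\in\{su,tut,y\}$. Exactly one $r\in I$ is a descent of $g$, and it is a descent on both sides. Let $r'$ be the other element of $I$. Set
\[
\begin{aligned}
(a_1,a_2,a_3,a_4)&=(e,\ r',\ rr',\ r'rr'),\\
(U_1,U_2,U_3,U_4)&=(1,\ c_{r'},\ c_rc_{r'}-1,\ c_{r'}c_rc_{r'}-2c_{r'}),
\end{aligned}
\]
so that $U_ic_r=c_{a_ir}$. Let $g_{ij}=a_iga_j^{-1}$.

Moving along dihedral strings does not change the two-sided cell. So each $g_{ij}$ lies in the cell of $g$. For $g=su$, so do $ug_{4j}$, $g_{i4}u$ and $ug_{44}u$. By counting, these elements exhaust the cells with $\mathbf a=2$ and $\mathbf a=3$. For $i=1,2,3,4$, the set $L(g_{ij})$ is $\{s,u\},\{t\},\{s\},\{t\}$ if $g=su$, and $\{t,u\},\{s,u\},\{t\},\{s\}$ otherwise. The cell with $\mathbf a=1$ consists of the nonidentity elements with a unique reduced word. Up to inversion, the elements left to treat are therefore
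\begin{equation}\label{eq:list}
e,\ s,\ t,\ u,\ sts,\ tst,\ utstu,\qquad g_{ii},\qquad(su)_{24},\qquad u(su)_{44}u.
\end{equation}

Write $[k]=(\vv^k-\vv^{-k})/(\vv-\vv^{-1})$. For $(i,j)=(2,2),(2,4),(3,3),(4,4)$, the dihedral product $U_ic_rU_j^*$ equals, respectively,
\begin{equation}\label{eq:cg}
c_{(1)}+c_{(3)},\qquad c_{(3)}+c_{(5)},\qquad c_{(1)}+c_{(3)}+c_{(5)},\qquad c_{(1)}+[3]c_{(5)}.
\end{equation}
Here $(k)$ is the alternating word of length $k$ with the same first letter as $a_ir$.

\begin{lem}\label{lem:products}
For each $g_{ij}$ in \eqref{eq:list} with $(i,j)\neq(4,4)$, we have $c_{g_{ij}}=U_ic_gU_j^*$. Moreover,
\[
U_4c_gU_4^*-c_{g_{44}}=
\begin{cases}
2\lambda_0&g=su,\\
\lambda_0&g=tut,\\
2\lambda_5+\lambda_3+\lambda_3^*+2\lambda_0&g=y.
\end{cases}
\]
Finally, $c_{uzu}=c_uc_zc_u$ for $z=tst$ and for $z=(su)_{44}$.
\end{lem}

\begin{proof}
We work in $H_W$ and then specialize.

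\emph{The case $g=su$.} Since $\delta_u$ commutes with $c_s$, and each $a_ku$ is minimal in $a_kuW_I$,
\begin{equation}\label{eq:su}
U_ic_{su}U_j^*=\vv^{-1}U_ic_sU_j^*+\vv^{-i-j}\sum_{k\leq i}\ \sum_{b\leq sa_j^{-1}}\delta_{a_kub}.
\end{equation}
The left side is bar-invariant. By \eqref{eq:cg}, the right side satisfies the Kazhdan--Lusztig degree bounds unless $i=j=4$. In that case it does so after we subtract $[2]c_w$, because $\vv^{-1}[3]-[2]=\vv^{-3}$.

\emph{The cases $g=tut$ and $g=y$.} The elements $g_{i1}$ and $g_{i2}$ each have two right descents. By (C2),
\[
c_{g_{i1}}c_s=c_{g_{i2}},\qquad c_{g_{i2}}c_t=c_{g_{i3}}+c_{g_{i1}},
\]
provided that neither $g_{i1}u$ nor $g_{i2}u=g_{i1}us$ is maximal in its coset modulo $W_I$. Now $g_{i1}u$ is $a_iut$ if $g=tut$, and $a_itu\cdot tst$ if $g=y$. Its $W_I$-component has length at most $3$, so the proviso holds. Together with the mirror statement, this proves the first claim.

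Next, (C2) gives $c_{g_{i3}}c_s=c_{g_{i4}}+c_{g_{i2}}+M_i$, where $M_i\in\Lambda$ is the sum of the terms $\mu(x,g_{i3})c_x$ with $I\subseteq R(x)$. Thus $c_{g_{i1}}U_4^*=c_{g_{i4}}+M_i$, and
\begin{equation}\label{eq:M}
U_4c_gU_4^*-c_{g_{44}}=M_4+(U_4M_1)^*.
\end{equation}
The left side is fixed by $*$. The basis elements of $\Lambda\cap\Lambda^*$ are $\lambda_0,\lambda_5,\lambda_9,c_{w_\circ}$, of lengths $5,10,14,15$.

If $g=tut$, then $g_{13}$ has length $5$, so $M_1=0$. Since $g_{43}$ has length $8$, symmetry gives $M_4=m\lambda_0$ for an integer $m$. Project \eqref{eq:M} to $H_{W_I}$ by deleting all other standard basis elements. This bimodule map sends $c_{tut}$ to $\vv^{-2}c_t$. By \eqref{eq:cg}, the coefficient of $c_w$ in the projection of $c_{g_{44}}$ is $\vv^{-2}[3]-m$. It must lie in $\vv^{-1}\Z[\vv^{-1}]$, so $m=1$.

If $g=y$, then $g_{13}=tu\cdot tsts\cdot ut$ has length $8$ and covers $l_2$. No other $l_j$ of length below $8$ has left descents $t$ and $u$, so $M_1=\lambda_2$. By \eqref{eq:graph}, $U_4\lambda_2=\lambda_5+\lambda_3+[2]\lambda_0$. Since $g_{43}$ has length $11$, symmetry and parity give $M_4=\lambda_3+m\lambda_5$. Here $m=1$, because $g_{43}=sts\cdot g_{13}$ covers $sts\cdot l_2=l_5$.

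\emph{The last claim.} For $z=tst$ it follows directly from (C2). Let $z=(su)_{44}$. By \eqref{eq:su}, every $x\leq z$ that involves $u$ lies in $W_IuW_I$ and has $P_{x,z}=1$. The ones covered by $z$ are $(su)_{34}$, $(su)_{43}$ and $(tut)_{33}$, and none has $u$ as a left descent. Hence $c_uc_z=c_{uz}$.

By (C2) and symmetry, any term $c_x$ of $c_uc_zc_u-c_{uzu}$ has $\{t,u\}\subseteq L(x)\cap R(x)$ and even length at most $8$. The six elements with these descents have lengths $3,6,9,12,14,15$, so $x=y$. But $y\not\leq z$, so $P_{y,uz}=P_{uy,z}=1$. The length difference is $3$, so $\mu(y,uz)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h3}]
An element $x$ with $\{t,u\}\subseteq L(x)\cap R(x)$ is $tut$, or is $y$, or has $\mathbf a(x)\geq5$. So Lemma~\ref{lem:low} gives
\begin{equation}\label{eq:absorb}
\ov{c_xc_g}=\tfrac16\ov{c_{tut}c_xc_g}\in\C'\qquad\text{for all $x\in W$ and $g\in\{tut,y\}$.}
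\end{equation}
For $g\in\{su,tut,y\}$, set
\[
T_1(g)=\bar c_g,\qquad T_3(g)=\tfrac12\ov{c_{rr'r}c_g},\qquad T_5(g)=\tfrac12\ov{c_gc_w}.
\]
From \eqref{eq:graph} and \eqref{eq:y},
\[
T_5(su)=\bar\lambda_1,\qquad T_5(tut)=\bar\lambda_2,\qquad T_5(y)=\bar\lambda_5'+2\bar\lambda_2.
\]
Also, $T_3(su)=2\,\ov{c_sc_tc_u}-\bar c_{su}=\ov{c_sc_{tut}}$. By \eqref{eq:lambda} and \eqref{eq:absorb}, all nine classes $T_k(g)$ lie in $\C'$.

We now go through \eqref{eq:list}. We have $\bar c_s=\bar c_t=\bar c_u$ and $\bar c_{sts}=\bar c_{tst}$. Identity \eqref{eq:y} gives $3\,\ov{c_sc_{tut}}=\bar c_y+2\bar c_{tut}$. Hence
\[
\bar c_{utstu}=2\,\ov{c_uc_{tst}}=2\,\ov{c_sc_{tut}}+\bar c_{sts}-\bar c_{tut}=\tfrac23\bar c_y+\tfrac13\bar c_{tut}+\bar c_{sts}.
\]

Since $c_g=\frac14c_rc_gc_r$, the class of $U_ic_gU_j^*$ is that of $\frac14c_g\,c_{a_jr}^*c_{a_ir}$. By \eqref{eq:cg}, for $(i,j)=(2,2),(2,4),(3,3),(4,4)$ this class is, respectively,
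\begin{equation}\label{eq:T}
T_1+T_3,\qquad T_3+T_5,\qquad T_1+T_3+T_5,\qquad T_1+3T_5,
\end{equation}
evaluated at $g$. By Lemma~\ref{lem:products}, this settles every $g_{ij}$ in \eqref{eq:list} except $g_{44}$. For those, \eqref{eq:lambda} gives
\[
\begin{aligned}
\bar c_{(su)_{44}}&=\bar c_{su}+3\bar\lambda_1-2\bar\lambda_0=\bar c_{su}+4E+12Q,\\
\bar c_{(tut)_{44}}&=\bar c_{tut}+3\bar\lambda_2-\bar\lambda_0=\bar c_{tut}+8E+24Q,\\
\bar c_{y_{44}}&=\bar c_y+3\bar\lambda_5'+6\bar\lambda_2-2(\bar\lambda_5+\bar\lambda_3+\bar\lambda_0)=\bar c_y+8E+12P+20Q.
\end{aligned}
\]

Finally, let $z=(su)_{44}$, so that $c_z=\frac12c_{tsts}c_uc_{stst}-2\lambda_0$. Then
\[
\bar c_{uzu}=2\,\ov{c_uc_z}=\ov{c_uc_{stst}c_uc_{tsts}}-4\bar\lambda_1.
\]
Take the elements $U_i$ with $r=t$. We have $c_{stst}c_uc_{tsts}=U_4(c_{tut}+c_t)U_4^*$. By \eqref{eq:y} we have $c_uU_4c_{tut}=U_2c_y$, and by \eqref{eq:cg} we have $U_4c_tU_4^*=c_s+3c_w$. So \eqref{eq:T} gives
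\[
\bar c_{uzu}=T_3(y)+T_5(y)+\bar c_{su}-\bar\lambda_1=T_3(y)+\bar c_{su}+\bar\lambda_5'+\bar\lambda_3,
\]
which lies in $\C'$.
\end{proof}

\begin{thebibliography}{McN26b}

\bibitem[AN25]{an} A.~Abreu and A.~Nigro, \emph{A geometric approach to characters of Hecke algebras}, J. Reine Angew. Math. \textbf{821} (2025), 53--114.

\bibitem[Alv87]{alvis} D.~Alvis, \emph{The left cells of the Coxeter group of type $H_4$}, J. Algebra \textbf{107} (1987), 160--168.

\bibitem[BM01]{bm} T.~Braden and R.~MacPherson, \emph{From moment graphs to intersection cohomology}, Math. Ann. \textbf{321} (2001), 533--551.

\bibitem[BHL26]{bhl} P.~Brosnan, J.~Hong and D.~Lee, \emph{Hessenberg character}, arXiv:2611.06852.

\bibitem[EW14]{ew} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. \textbf{180} (2014), 1089--1136.

\bibitem[GP00]{gp} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

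\bibitem[Hai93]{haiman} M.~Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. \textbf{6} (1993), 569--595.

\bibitem[Hik24]{hikita} T.~Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem[How82]{howlett} R.~B.~Howlett, \emph{Coxeter groups and $M$-matrices}, Bull. London Math. Soc. \textbf{14} (1982), 137--141.

\bibitem[JL26]{jl} H.~Jeong and S.~J.~Lee, \emph{$hh$-positivity for regular semisimple Hessenberg varieties of type $C$}, arXiv:2612.50176.

\bibitem[KL79]{kl} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[Lus84]{orange} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, Princeton University Press, 1984.

\bibitem[Lus87]{cells2} G.~Lusztig, \emph{Cells in affine Weyl groups, II}, J. Algebra \textbf{109} (1987), 536--548.

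\bibitem[Lus03]{unequal} G.~Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, Amer. Math. Soc., 2003.

\bibitem[McN26a]{mcn1} K.~McNulty, \emph{A proof of Haiman's conjecture for hook shapes}, arXiv:2612.11330.

\bibitem[McN26b]{mcn2} K.~McNulty, \emph{Haiman's conjecture for $n\leq10$: Kazhdan--Lusztig positivity of monomial immanants}, arXiv:2610.41555.

\bibitem[Ope26]{openai} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint, September 2026, github.com/openai/math.

\bibitem[Pla17]{plaza} D.~Plaza, \emph{Graded cellularity and the monotonicity conjecture}, J. Algebra \textbf{473} (2017), 324--351.

\bibitem[Shi87]{shi} J.-Y.~Shi, \emph{A two-sided cell in an affine Weyl group}, J. London Math. Soc. \textbf{36} (1987), 407--420.

\bibitem[Ste92]{stembridge} J.~R.~Stembridge, \emph{Some conjectures for immanants}, Canad. J. Math. \textbf{44} (1992), 1079--1099.

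\bibitem[Tri26]{trinh} M.-T.~Q.~Trinh, \emph{Haiman's conjecture and Springer's representations}, arXiv:2605.20131.

\end{thebibliography}

\end{document}
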